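\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\newcommand{\St}{\mathrm{St}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\W}{\mathbb W}
\numberwithin{equation}{section}

\title{A short computation of the pro-$p$ Iwahori invariants of $I_G(P,\sigma,Q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue
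characteristic $p$, let $\cU$ be a pro-$p$ Iwahori subgroup, and let $R$ be a commutative ring.
Abe, Henniart and Vign\'eras determined the Hecke module $I_G(P,\sigma,Q)^{\cU}$ for every smooth
$R$-representation $\sigma$ of a Levi subgroup. We give a short proof of their theorem in the same
generality. It includes proofs of the two results on which theirs rests: that of Grosse-Kl\"onne
and Ly on generalized Steinberg representations, which we deduce from an identity in rank one, and
that of Ollivier and Vign\'eras on parabolic induction. We also prove their vanishing theorem for
the smooth dual in a few lines, without any classification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a non-archimedean local field of residue characteristic $p$, let $G$ be the group of
$F$-points of a connected reductive $F$-group, and let $R$ be a commutative ring. A parabolic
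subgroup $P=MN$, a smooth $R$-representation $\sigma$ of $M$ and a parabolic subgroup $Q$ between
$P$ and $P(\sigma)$ give rise to the representation
\[
I_G(P,\sigma,Q)=\Ind_{P(\sigma)}^G\bigl(e(\sigma)\otimes_R\St_Q^{P(\sigma)}\bigr)
\]
of \cite{AHHV}; the notation is recalled in \S\ref{S:2}. Its invariants under a pro-$p$ Iwahori
subgroup $\cU$ form a right module over the Hecke algebra $\cH$ of $\cU$. The main theorem of Abe,
Henniart and Vign\'eras \cite[Theorem 4.17]{AHV} says that this module is obtained by performing
the same three operations (extension, tensor product, induction) on Hecke modules. Our purpose is
to give a simpler proof of that result, which is Theorem~\ref{thm:main} below. No restriction is
placed on $F$, $G$, $R$ or $\sigma$.

\subsection{}
The main difficulty is that $\St_Q^G$ is a quotient, while taking invariants is not right exact.
In \cite{AHV} it is met by quoting the embedding theorem of Grosse-Kl\"onne \cite[Theorem A]{GK},
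extended to non-split groups by Ly \cite{Ly}, and by observing that its proof allows coefficients
in a module. That proof filters spaces of functions on the Iwahori subgroup by ``quasi-parabolic''
sets of roots, and needs a combinatorial exact sequence for each such set.

In \S\ref{S:3} we argue differently. Let $E_0$ be the image in $\St_Q^G$ of the functions
vanishing on the Weyl group. After subtracting an obvious invariant vector, any invariant vector
lies in $E_0$. The new observation is that \emph{the vectors whose Iwahori orbit lies in $E_0$ form
a $G$-stable submodule}. This has only to be checked on the simple affine reflections, where it is
an identity in rank one. The ordinary Bruhat decomposition then shows that $E_0$ contains no
non-zero $G$-stable submodule.

The idea of restricting functions to the Weyl group comes from \cite{GK}, as do the set $D$ and the
alternating sums of \S\ref{S:3.2} (see \cite[Proposition 1.3]{GK}). Induction on Bruhat cells is a
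standard tool, used for $Q=B$ by Borel and Serre \cite[\S3]{BS}. The identity in rank one is a form
of the three-term relation between apartments, familiar from modular symbols \cite{AR}.

\subsection{}
To find the action of $\cH$, the authors of \cite{AHV} construct an isomorphism between quotients
of two Hecke algebras, and then present the tensor product as the cokernel of a map between induced
Hecke modules. We need neither step. The generator $T^*_s$ of $\cH$ acts, in every representation,
through an element of augmentation $1$ in the group ring of a subgroup of rank one. Both the
extension and the tensor product can be read off from this (\S\ref{S:4.1}). We keep two ideas of
\cite{AHV}: to treat $e(\sigma)$ as a module of coefficients, and to use that each $T^*_s$ is
trivial on one of the two factors.

There remains parabolic induction, for which \cite{AHV} quotes Ollivier and Vign\'eras
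\cite[Proposition 4.4]{OV}. We include a proof in \S\ref{S:4.2}. It is a condensed form of the
approach of \cite{OV} and \cite{V5}, and no originality is claimed for it. Thus we take for granted
only the structure theory of $G$ and $\cH$, and the facts needed to state the theorem. All of these
are listed in \S\ref{S:2}.

\subsection{}
Section~\ref{S:5} is independent of the others. It proves the application given in
\cite[Theorem 6.4]{AHV}: over a field of characteristic $p$, an irreducible admissible
representation of infinite dimension has no non-zero smooth linear form. The results of \cite{AHV}
on arbitrary Hecke modules, on coinduction and on the left adjoint of $(-)^{\cU}$ are neither used
nor reproved here.

\section{Notation and preliminaries}\label{S:2}

\subsection{The group $G$ and its parabolic subgroups}\label{S:2.1}
Fix a maximal split torus $T$ of $G$, with centralizer $Z$, normalizer $\cN$ and Weyl group
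$\W=\cN/Z$, and a minimal parabolic subgroup $B=ZU$. Let $\Phi$ be the set of reduced roots,
$\Delta$ the set of simple roots, and $U_\alpha$, $s_\alpha$ the root group and the reflection
attached to $\alpha\in\Phi$. Our parabolic subgroups $P=MN$ contain $B$, with $M\supset Z$, and
$\overline N$ is opposite to $N$. We write $\Delta_P=\Delta_M$ for the simple roots of $M$, $\W_P$
for its Weyl group, and $M'$ for the subgroup generated by its root groups.

Let ${}^P\W$ be the set of $d\in\W$ such that $d^{-1}(\alpha)>0$ for all $\alpha\in\Delta_P$. Such
a $d$ is the unique shortest element of $\W_Pd$. The profinite space $P\backslash G$ is the
disjoint union of the Bruhat cells $P\backslash PdU$, $d\in{}^P\W$. The boundary of a cell lies in
the union of the cells indexed by shorter elements, and the stabilizer in $U$ of the point $Pd$ is
$U\cap d^{-1}Ud$ (see \cite[\S21]{Bo}).

\subsection{The pro-$p$ Iwahori subgroup}\label{S:2.2}
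The facts below belong to Bruhat--Tits theory \cite{BT}; see \cite[\S3]{V1} or \cite[\S2]{OV}. Let
$\cK$ be the parahoric subgroup of a special vertex in the apartment of $T$ in the adjoint
building. Let $\cC$ be the alcove at that vertex determined by $B$, let $\cB\subset\cK$ be its
Iwahori subgroup, and let $\cU$ be the pro-$p$ radical of $\cB$, so that $\cU\cap U=\cK\cap U$. Put
$Z^0=Z\cap\cK$, and $\cU_H=\cU\cap H$ for a subgroup $H$. Then $Z^0$ is normal in $\cN$, and
$\cB=Z^0\cU$ is the product of $Z^0$ and the group generated by the $\cU\cap U_\alpha$. We choose
representatives of $\W$ in $\cN\cap\cK$ and denote them by the same letters. For $P=MN$ we have
$\cU=\cU_N\cU_M\cU_{\overline N}$, the group $G$ is the disjoint union of the sets $Pd\cU$ for
$d\in{}^P\W$, and
\begin{equation}\label{eq:d}
\cU_M\cU_{\overline N}\subset d\cU d^{-1},\qquad P\cap d\cU d^{-1}\subset\cU_M\cU_N
\qquad(d\in{}^P\W).
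\end{equation}

We have $G=\cU\cN\cU$. An affine root is positive when its root group lies in $\cU$, and the length
$\ell(n)$ of $n\in\cN$ is the number of positive affine roots which $n$ makes negative. The
elements of length $0$ form the stabilizer $\cN_\cC$ of $\cC$; they normalize $\cB$ and $\cU$.

Let $S^{\aff}$ be the set of reflections in the walls of $\cC$. For $s\in S^{\aff}$, let
$\alpha_s\in\Phi$ be the direction of the corresponding simple affine root, and put
$\cU_s=\cU\cap U_{\alpha_s}$ and $G'_s=\langle U_{\alpha_s},U_{-\alpha_s}\rangle$. Choose a lift
$n_s\in\cN\cap G'_s$ of $s$. Its image in $\W$ is $s_{\alpha_s}$, its square lies in $Z^0$, and
\begin{equation}\label{eq:s}
\cU=\cU_s\,(\cU\cap n_s\cU n_s^{-1}),\qquad
n_s^{-1}\cU_sn_s\subset\cU\,\cup\,\cU_s(Z^0\cap G'_s)n_s\cU_s .
\end{equation}
Every $n\in\cN$ has a \emph{reduced decomposition} $n=n_{s_1}\cdots n_{s_r}\omega$, with
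$r=\ell(n)$ and $\omega\in\cN_\cC$.

\subsection{The Hecke algebra}\label{S:2.3}
Let $\cH$ be the Hecke $R$-algebra of $\cU$ in $G$, and $T(g)\in\cH$ the characteristic function of
$\cU g\cU$. If $x$ is a $\cU$-fixed vector in a representation of $G$, then
\[
xT(g)=\sum_{y\in\cU/(\cU\cap g^{-1}\cU g)}yg^{-1}x .
\]
We recall the relations in $\cH$ from \cite[\S4]{V1}. First, $T(n)T(n')=T(nn')$ if
$\ell(nn')=\ell(n)+\ell(n')$. Next, let $y_0=1,y_1,\dots,y_{q_s-1}$ represent
$\cU_s/(\cU_s\cap n_s\cU n_s^{-1})$. By \eqref{eq:s} there are $t_i\in Z^0\cap G'_s$ with
$n_sy_in_s\in\cU_st_in_s\cU_s$ for $i\geq1$, and
\[
T(n_s)^2=q_sT(n_s^2)+c_sT(n_s),\qquad c_s=\sum_{i\geq 1}T(t_i).
\]
One puts $T^*(n_s)=T(n_s)-c_s$, and $T^*(n)=T^*(n_{s_1})\cdots T^*(n_{s_r})T(\omega)$ for any
reduced decomposition of $n$. These elements span $\cH$. Now set
\[
\xi_s=\sum_{i=0}^{q_s-1}y_in_s^{-1}-\sum_{i=1}^{q_s-1}t_i^{-1}\ \in\ \mathbb Z[G'_s].
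\]
By the definitions, every $\cU$-fixed vector $x$ satisfies
\begin{equation}\label{eq:xi}
xT^*(n)=\omega^{-1}\xi_{s_r}\cdots\xi_{s_1}x .
\end{equation}
The coefficients of $\xi_s$ add up to $1$, so \emph{$\xi_s$ acts as the identity in any
representation trivial on $G'_s$}.

The corresponding objects for a Levi subgroup $M$ are written $\cC_M$, $S_M^{\aff}$, $\cH_M$,
$T^M(m)$, $T^{M,*}(m)$.

\subsection{$I_G(P,\sigma,Q)$ and $I_\cH(P,\cV,Q)$}\label{S:2.4}
The generalized Steinberg representation $\St_Q^G$ is the quotient of $C^\infty(Q\backslash G,R)$,
with $G$ acting by right translation, by the sum of the $C^\infty(Q'\backslash G,R)$ for the
parabolic subgroups $Q'\supsetneq Q$.

Let $\sigma$ be a smooth $R$-representation of $M$, inflated to $P=MN$. The following comes from
\cite[II.7]{AHHV}; see also \cite[\S2.4]{AHV1}. There is a largest parabolic subgroup
$P(\sigma)=M(\sigma)N(\sigma)$ to which $\sigma$ extends. The extension $e(\sigma)$ is unique,
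smooth, and trivial on $N(\sigma)$. Let $P_{\min}=M_{\min}N_{\min}\subset P$ be the smallest
parabolic subgroup such that $\sigma$ is the extension to $P$ of a representation of $M_{\min}$.
Then $\Delta_{P(\sigma)}$ is an orthogonal union $\Delta_{M_{\min}}\sqcup\Delta_{M_2}$, and
$e(\sigma)$ is trivial on $M'_2$. When $P\subset Q\subset P(\sigma)$, one calls $(P,\sigma,Q)$ an
\emph{$R[G]$-triple} and puts
\[
I_G(P,\sigma,Q)=\Ind_{P(\sigma)}^G\bigl(e(\sigma)\otimes_R\St_{Q\cap M(\sigma)}^{M(\sigma)}\bigr).
\]

We turn to the three operations on Hecke modules. Let $\cV$ be a right $\cH_M$-module.

\emph{Induction.} Let $M^+$ be the monoid of $m\in M$ with $m\cU_Nm^{-1}\subset\cU_N$. It equals
$\cU_M(\cN\cap M^+)\cU_M$, and its elements satisfy
$m^{-1}\cU_{\overline N}m\subset\cU_{\overline N}$. The $T^M(m)$ for $m\in M^+$ span a subalgebra
$\cH_{M^+}$, on which $\theta:T^M(m)\mapsto T(m)$ is multiplicative \cite[Theorem 1.4]{V5}. One
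puts $\Ind_{\cH_M}^{\cH}\cV=\cV\otimes_{\cH_{M^+},\theta}\cH$.

\emph{Extension} (\cite{Abe}, \cite[\S3.3]{AHV}). Suppose that
$\Delta=\Delta_M\sqcup\Delta_{M_2}$ is an orthogonal union. The extension $e_\cH(\cV)$, when it
exists, is the $R$-module $\cV$ with an action of $\cH$ such that
\begin{equation}\label{eq:ext}
vT^*(n)=vT^{M,*}(n)\quad(n\in\cN\cap M),\qquad vT^*(n)=v\quad(n\in\cN\cap M'_2).
\end{equation}
There is at most one such action. Indeed \eqref{eq:ext} prescribes the action of each $T^*(n_s)$.
It also prescribes that of $T(\omega)$ for $\omega\in\cN_\cC$, since $n\omega\in M$ for some
$n\in\cN\cap M'_2$, and $T^*(n\omega)=T^*(n)T(\omega)$.

\emph{Tensor product} (\cite[\S3.5]{AHV}). For $Q\supset P$, the action of $\cH$ on
$e_\cH(\cV)\otimes_R(\St_Q^G)^\cU$ is the one in which every $T^*(n)$ acts diagonally.

We do not assume that the last two actions exist. For the modules that concern us, this will come
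out of Proposition~\ref{prop:tensor}.

For general $M$, define $P(\cV)=M(\cV)N(\cV)$ by adding to $\Delta_M$ the simple roots $\alpha$
orthogonal to $\Delta_M$ such that $T^{M,*}(z)$ is the identity on $\cV$ for all
$z\in Z\cap\langle U_\alpha,U_{-\alpha}\rangle$. For $P\subset Q\subset P(\cV)$ one puts
\[
I_\cH(P,\cV,Q)=\Ind_{\cH_{M(\cV)}}^{\cH}\Bigl(e_{\cH_{M(\cV)}}(\cV)\otimes_R
\bigl(\St_{Q\cap M(\cV)}^{M(\cV)}\bigr)^{\cU_{M(\cV)}}\Bigr).
\]

\section{Pro-$p$ Iwahori invariants of $\St_Q^G$}\label{S:3}

In this section we fix a parabolic subgroup $Q$ and an $R$-module $A$, with trivial action of $G$.
As $Q\backslash G$ is profinite and the tensor product is right exact,
\[
E:=A\otimes_R\St_Q^G=C^\infty(Q\backslash G,A)\Big/\sum_{Q'\supsetneq Q}C^\infty(Q'\backslash G,A).
\]
Let $E_0\subset E$ be the image of the functions vanishing on $\cN$. It is stable under $\cN$.

\subsection{An identity in rank one}\label{S:3.1}

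\begin{lemma}\label{lemma:rank1}
Let $\alpha\in\Phi$, and let $u\in U_{-\alpha}$ be of the form $u_1nu_2$, where
$u_1,u_2\in U_\alpha$ and $n\in\cN$ lifts $s_\alpha$. Then $ux-nu_2x\in E_0$ for all $x\in E_0$.
\end{lemma}

\begin{proof}
Represent $x$ by a function $f$ vanishing on $\cN$. We check that $f(mu)=f(mnu_2)$ for all
$m\in\cN$, using that $f$ is left $U$-invariant. If $m(\alpha)>0$, this holds because
$mu_1m^{-1}\in U$. If $m(\alpha)<0$, then $mum^{-1}$ and $(mn)u_2(mn)^{-1}$ lie in $U$. The two
sides are then $f(m)$ and $f(mn)$, and both are $0$.
\end{proof}

\begin{proposition}\label{prop:stable}
The submodule $E_1=\{x\in E\mid\cB x\subset E_0\}$ is stable under $G$.
\end{proposition}

\begin{proof}
It is stable under $\cB$, and under $\cN_\cC$, which normalizes $\cB$ and preserves $E_0$. So it
suffices to show that $\cB n_sE_1\subset E_0$ for $s\in S^{\aff}$. By \eqref{eq:s},
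\[
\cB n_s\subset\cU_sn_s\cB=n_s\,(n_s^{-1}\cU_sn_s)\,\cB .
\]
As $n_s$ preserves $E_0$ and $\cB$ preserves $E_1$, we need only show that $ux\in E_0$ for
$x\in E_1$ and $u\in n_s^{-1}\cU_sn_s\subset U_{-\alpha_s}$. This is clear if $u\in\cU$. Otherwise
\eqref{eq:s} gives $u=u_1nu_2$ with $u_1,u_2\in\cU_s$ and $n\in Z^0n_s$. Then
$nu_2x\in nE_0=E_0$, and Lemma~\ref{lemma:rank1} gives $ux\in E_0$.
\end{proof}

\subsection{Bruhat cells}\label{S:3.2}
Put $J=\Delta\setminus\Delta_Q$, let $\W_J$ be the group generated by the $s_\alpha$ for
$\alpha\in J$, and let
\[
D=\{d\in{}^Q\W\mid d^{-1}(\alpha)<0\text{ for all }\alpha\in J\}.
\]
An element $d\in D$ is the unique longest element of $\W_Jd$. An element of ${}^Q\W\setminus D$
belongs to ${}^{Q'}\W$ for some $Q'\supsetneq Q$. For $d\in D$ and
$f\in C^\infty(Q\backslash G,A)$ put
\[
\lambda_d(f)=\sum_{w\in\W_J}(-1)^{\ell(w)}f(wd).
\]
Any $Q'\supsetneq Q$ contains $s_\alpha$ for some $\alpha\in J$, and if $f$ is left $Q'$-invariant
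the terms for $w$ and $s_\alpha w$ cancel. Hence $\lambda_d$ defines a linear map $E\to A$, which
vanishes on $E_0$.

\begin{lemma}\label{lemma:bruhat}
If $x\in E$ and $Ux\subset E_0$, then $x=0$.
\end{lemma}

\begin{proof}
List ${}^Q\W$ as $d_1,d_2,\dots$ by non-decreasing length. The union
$\Omega_i\subset Q\backslash G$ of the first $i$ cells is compact, and $\Omega_0$ is empty.
Suppose that $x$ has a representative $f$ vanishing on $\Omega_{i-1}$. By induction it suffices to
find one vanishing on $\Omega_i$. Put $d=d_i$.

Suppose that $d\in D$, and let $u\in U$. For $w\neq1$ in $\W_J$ we have $\ell(wd)<\ell(d)$, so
$Qwdu\in\Omega_{i-1}$. Hence $f(du)=\lambda_d(ux)=0$, and $f$ already vanishes on $\Omega_i$.

Otherwise $d\in{}^{Q'}\W$ for some $Q'\supsetneq Q$. Consider the projection
$\Omega_i\to Q'\backslash G$. It is injective on the cell of $d$, because $Qd$ and $Q'd$ have the
same stabilizer in $U$. The images of that cell and of $\Omega_{i-1}$ are disjoint, because $d$ is
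the unique shortest element of $\W_{Q'}d$. So $f|_{\Omega_i}$ is constant on the fibres. By
compactness it descends to a locally constant function on a closed subset of the profinite space
$Q'\backslash G$, which we extend to some $f'\in C^\infty(Q'\backslash G,A)$. Then $f-f'$
represents $x$ and vanishes on $\Omega_i$.
\end{proof}

\subsection{The invariants}
For $d\in{}^Q\W$, let $\varphi_d\in(\St_Q^G)^\cU$ be the class of the characteristic function of
$Qd\cU$.

\begin{theorem}[cf.\ \cite{GK}, \cite{Ly}]\label{thm:St}
Let $x\in A\otimes_R\St_Q^G$ be fixed by $\cU\cap U_\alpha$ for all $\alpha\in\Phi$. Then
$x=\sum_{d\in D}a_d\otimes\varphi_d$ for unique elements $a_d\in A$. In particular
$(\varphi_d)_{d\in D}$ is a basis of the $R$-module $(\St_Q^G)^\cU$.
\end{theorem}

\begin{proof}
Let $f$ represent $x$. The element $x'=x-\sum_{d\in{}^Q\W}f(d)\otimes\varphi_d$ lies in $E_0$ and
is fixed by all the $\cU\cap U_\alpha$, so $\cB x'=Z^0x'\subset E_0$.
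Proposition~\ref{prop:stable} gives $Gx'\subset E_0$, and Lemma~\ref{lemma:bruhat} gives $x'=0$.

If $d\in{}^{Q'}\W$ with $Q'\supsetneq Q$, then $Q'd\cU$ is the disjoint union of $Qd\cU$ and of
sets $Qd'\cU$ with $d'\in{}^Q\W$ longer than $d$. Its characteristic function has class $0$, so
$\varphi_d$ is minus the sum of those $\varphi_{d'}$. By descending induction on the length, every
$\varphi_d$ is a combination of the ones indexed by $D$. This proves existence.

If $\sum_{d\in D}a_d\otimes\varphi_d=0$ and $d$ has minimal length among the indices with
$a_d\neq0$, then applying $\lambda_d$ gives $a_d=0$, a contradiction. This proves uniqueness.
\end{proof}

\begin{remark}
We have shown that $E_1=0$. In other words, sending $x$ to the function $b\mapsto bx+E_0$ embeds
$E$ in $C^\infty(\cB,E/E_0)$. This is the embedding theorem of \cite{GK} and \cite{Ly}.
\end{remark}

\section{The Hecke module $I_G(P,\sigma,Q)^\cU$}\label{S:4}

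\subsection{Orthogonal case}\label{S:4.1}
Let $P=MN$, and suppose that $\Delta=\Delta_M\sqcup\Delta_{M_2}$ is an orthogonal union. Then $M'$
and $M'_2$ are normal in $G$, each root group lies in one of them, and $M'_2$ contains $N$ and
$\overline N$. The apartment is the product of those of $M$ and $M_2$, with $\cN\cap M'_2$ acting
trivially on the first factor, and $\cC=\cC_M\times\cC_{M_2}$. Thus $S^{\aff}$ is the disjoint
union of the commuting subsets $S_M^{\aff}$ and $S_{M_2}^{\aff}$. The definition of $\xi_s$
involves only $Z^0$, $n_s$ and the groups $\cU\cap U_{\pm\alpha_s}$, so for $s\in S_M^{\aff}$ the
same element $\xi_s$ serves for $M$ and for $G$.

\begin{proposition}\label{prop:tensor}
Let $X$ be a smooth $R$-representation of $G$ trivial on $M'_2$, and let $Q\supset P$.
\begin{enumerate}
\item The $\cH$-module $X^\cU$ is the extension of the $\cH_M$-module $X^{\cU_M}$.
\item The natural map $X^\cU\otimes_R(\St_Q^G)^\cU\to(X\otimes_R\St_Q^G)^\cU$ is bijective.
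\item Under this bijection, $T^*(n)$ acts diagonally for all $n\in\cN$.
\end{enumerate}
Hence $(X\otimes_R\St_Q^G)^\cU=e_\cH(X^{\cU_M})\otimes_R(\St_Q^G)^\cU$ as $\cH$-modules.
\end{proposition}

\begin{proof}
(1) We have $X^\cU=X^{\cU_M}$, since $N$ and $\overline N$ act trivially. Given $n\in\cN$, choose a
reduced decomposition with $s_1,\dots,s_k\in S_M^{\aff}$ and
$s_{k+1},\dots,s_r\in S_{M_2}^{\aff}$. Then $n=n_{s_1}\cdots n_{s_k}\omega'$, where
$\omega'\in(\cN\cap M'_2)\,\omega$ stabilizes $\cC_M$. For $i>k$ the element $\xi_{s_i}$ is the
identity on $X$, so \eqref{eq:xi} becomes
\[
xT^*(n)=(\omega')^{-1}\xi_{s_k}\cdots\xi_{s_1}x\qquad(x\in X^\cU).
\]
If $n\in M$, then $n_{s_1}\cdots n_{s_k}\omega'$ is a reduced decomposition in $M$, and the
right-hand side is $xT^{M,*}(n)$ by \eqref{eq:xi} for $M$. If $n\in M'_2$, then $n$ stabilizes
$\cC_M$, so $k=0$ and the right-hand side is $n^{-1}x=x$. This is \eqref{eq:ext}.

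(2) The group $M'$ is normal in $G$ and contained in $Q$, so it acts trivially on $\St_Q^G$. Hence
for $u\in U_\alpha$ the operator $1\otimes u$ on $X\otimes_R\St_Q^G$ is either the identity (if
$U_\alpha\subset M'$) or $u\otimes u$ (if $U_\alpha\subset M'_2$). A $\cU$-fixed vector is
therefore fixed by $1\otimes u$ for all $\alpha$ and all $u\in\cU\cap U_\alpha$. By
Theorem~\ref{thm:St}, with $A$ the $R$-module underlying $X$, it is uniquely of the form
$\sum_{d\in D}a_d\otimes\varphi_d$. As $\cU$ fixes the $\varphi_d$, uniqueness shows that it fixes
the $a_d$.

(3) Each $\xi_s$ lies in the group ring of a group acting trivially on one of the two factors, and
is the identity on that factor. Hence $\xi_s(x\otimes y)=\xi_sx\otimes\xi_sy$ for all $x\in X$ and
$y\in\St_Q^G$. The group element $\omega^{-1}$ also acts diagonally, and we conclude by
\eqref{eq:xi}.
\end{proof}

\subsection{Parabolic induction}\label{S:4.2}
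Now let $P=MN$ be arbitrary, let $\tau$ be a smooth $R$-representation of $M$, and put
$\cV=\tau^{\cU_M}$. For $d\in{}^P\W$, the image of $P\cap d\cU d^{-1}$ in $M$ is $\cU_M$, by
\eqref{eq:d}. So for $v\in\cV$ there is a unique $f_{d,v}\in(\Ind_P^G\tau)^\cU$ supported in
$Pd\cU$ with value $v$ at $d$, and
\begin{equation}\label{eq:sum}
\bigoplus_{d\in{}^P\W}\cV\longrightarrow(\Ind_P^G\tau)^\cU,\qquad(v_d)\mapsto\sum_df_{d,v_d},
\end{equation}
is bijective.

\begin{proposition}[{\cite[Proposition 4.4]{OV}}]\label{prop:ind}
The formula $v\otimes h\mapsto f_{1,v}h$ defines an isomorphism of $\cH$-modules
$\Ind_{\cH_M}^{\cH}\cV\to(\Ind_P^G\tau)^\cU$.
\end{proposition}

\begin{proof}
Step 1. For $m\in\cN\cap M^+$ and $d\in{}^P\W$ we show that
\begin{equation}\label{eq:md}
T(m)T(d)=T(md),\qquad f_{1,v}T(md)=f_{d,\,vT^M(m)} .
\end{equation}
A positive affine root stays positive under $m$ if its root group lies in $N$, and otherwise it
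stays positive under $d^{-1}$, by \eqref{eq:d}. Since none is made negative by both,
$\ell(md)=\ell(m)+\ell(d)$. This gives the first equality.

Put $\Gamma=d\cU d^{-1}\cap m^{-1}\cU m$. This group contains $m^{-1}\cU_{\overline N}m$ and
$\cU_N\cap d\cU d^{-1}$. By the first inclusion $P\cU m=P\Gamma$, so $f_{1,v}T(md)$ is supported in
$P\Gamma d\cU=Pd\cU$. Its value at $d$ is
\[
\sum_{y\in d\cU d^{-1}/\Gamma}f_{1,v}(ym^{-1}).
\]
Only the cosets $y\Gamma$ meeting $P$ contribute. By \eqref{eq:d} and the second inclusion, they
are represented by $\cU_M/(\cU_M\cap m^{-1}\cU_Mm)$. The sum is thus
$\sum_y ym^{-1}v=vT^M(m)$, as required.

Step 2. By \eqref{eq:md} with $d=1$, the map of the proposition is well defined. By \eqref{eq:md}
with $m=1$, it sends $\sum_dv_d\otimes T(d)$ to $\sum_df_{d,v_d}$. Since \eqref{eq:sum} is
bijective, it remains to see that each $v\otimes T(n)$, for $n\in\cN$, lies in
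$\sum_d\cV\otimes T(d)$.

Applying the relations of \S\ref{S:2.3} along a reduced decomposition of $n$, we find a finite set
$Y\subset\cN$ such that, for all $a\in\cN$, the product $T(a)T(n)$ is a combination of the $T(ay)$
with $y\in Z^0Y$. Write each element of $Y$ as $md$ with $m\in\cN\cap M$ and $d\in{}^P\W$. Choose
$a\in T\cap M^+$, central in $M$, and contracting $N$ strongly enough that $am\in M^+$ for these
finitely many $m$. Then $T(a)T(n)\in\sum_d\theta(\cH_{M^+})T(d)$ by \eqref{eq:md}. As
$(av)T^M(a)=v$, we obtain
\[
v\otimes T(n)=av\otimes T(a)T(n)\in\sum_d\cV\otimes T(d).\qedhere
\]
\end{proof}

\subsection{General triples}

\begin{theorem}[{\cite[Theorem 4.17]{AHV}}]\label{thm:main}
For every $R[G]$-triple $(P,\sigma,Q)$ there is an isomorphism of $\cH$-modules
\[
I_G(P,\sigma,Q)^\cU\xrightarrow{\ \sim\ }
\Ind_{\cH_{M(\sigma)}}^{\cH}\Bigl(e_{\cH_{M(\sigma)}}(\sigma^{\cU_{M_{\min}}})\otimes_R
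\bigl(\St_{Q\cap M(\sigma)}^{M(\sigma)}\bigr)^{\cU_{M(\sigma)}}\Bigr)
\]
sending $f_{1,x}$ to $x\otimes1$. If $P(\sigma)=P(\sigma^{\cU_{M_{\min}}})$, the right-hand side is
$I_\cH(P_{\min},\sigma^{\cU_{M_{\min}}},Q)$. If in addition $P=P_{\min}$, it is
$I_\cH(P,\sigma^{\cU_M},Q)$.
\end{theorem}

\begin{proof}
Put $L=M(\sigma)$ and $\tau=e(\sigma)\otimes_R\St_{Q\cap L}^L$. Proposition~\ref{prop:ind}
identifies $I_G(P,\sigma,Q)^\cU$ with $\Ind_{\cH_L}^{\cH}(\tau^{\cU_L})$. By \S\ref{S:2.4},
Proposition~\ref{prop:tensor} applies to the group $L$, its Levi subgroup $M_{\min}$, its parabolic
subgroup $Q\cap L$ and $X=e(\sigma)$. It gives
\[
\tau^{\cU_L}=e_{\cH_L}(\sigma^{\cU_{M_{\min}}})\otimes_R(\St_{Q\cap L}^L)^{\cU_L}
\]
as $\cH_L$-modules. The last two assertions follow from the definition of $I_\cH$.
\end{proof}

\section{The smooth dual}\label{S:5}

The next theorem is due to Kohlhaase \cite{Ko} when $F$ has characteristic $0$. For any $F$ and
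algebraically closed $R$ it is \cite[Theorem 6.4]{AHV}, where it is deduced from the classification
in \cite{AHHV} and a computation with supersingular Hecke modules. Henniart and Vign\'eras
\cite{HV} passed from there to any field of characteristic $p$. The proof below applies to every
topological group with an open pro-$p$ subgroup $\cU$. It is elementary enough to have been noticed
before, but we know no reference.

\begin{theorem}
Let $R$ be a field of characteristic $p$ and $\pi$ an irreducible admissible $R$-representation of
$G$. If $\pi$ has a non-zero smooth linear form, then $\pi$ has finite dimension.
\end{theorem}

\begin{proof}
The common kernel of all smooth linear forms is a proper subrepresentation, hence is $0$. As
$\pi^\cU$ has finite dimension, finitely many smooth forms already have no common non-zero zero in
$\pi^\cU$. Each of them has finitely many translates under the compact group $\cU$. The common
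kernel of all these translates is a $\cU$-stable subspace of finite codimension in $\pi$, with no
non-zero $\cU$-fixed vector. But a non-zero smooth representation of a pro-$p$ group in
characteristic $p$ has a non-zero fixed vector. So that subspace is $0$.
\end{proof}

\end{document}
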